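\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}

\title{Sharp weak error expansions\\ for McKean--Vlasov branching diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
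\maketitle

\begin{abstract}
We determine the order of the weak error in the mean-field limit of interacting branching diffusions. For coefficients and test functionals with Lipschitz first derivatives, it is given by a truncated second moment of the offspring numbers and of the initial family sizes. In particular it is $O(1/N)$ when the second moments are bounded, with no ellipticity and no density or spatial moment condition on the initial measure. For smoother data we expand the error in powers of $1/N$ to any order, and we bound the remainder from above and from below. The regularity required at each order is optimal in the H\"older scale. The proof rests on estimates for a Kolmogorov backward equation with cylindrical coefficients, which are uniform in the approximation.
\end{abstract}

\section{Introduction}

A McKean--Vlasov diffusion solves a stochastic differential equation (SDE) whose coefficients depend on the law $\mu_t$ of the solution. It describes a typical member of a system of $N$ particles in mean-field interaction as $N\to\infty$, a fact known as propagation of chaos \cite{Szn}. The Wasserstein distance between the empirical measure $\mu^N_t$ and $\mu_t$ decays at a rate that deteriorates with the dimension. For a smooth functional $G$, however, the weak error $\E[G(\mu^N_t)]-G(\mu_t)$ is of order $1/N$ in every dimension. Estimates of this kind come from the backward equation on the space of measures \cite{Kol,MMW,DLR,CF}. Chassagneux, Szpruch and Tse \cite{CST} expanded the error up to a remainder $O(N^{-k})$ for data with $2k+1$ derivatives.

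When the particles also die and reproduce, $\mu^N_t$ and $\mu_t$ are finite measures of varying mass. Fontbona and M\'el\'eard \cite{FM} derived a nonlocal Lotka--Volterra equation from such a system. Fontbona and Mu\~noz-Hern\'andez \cite{FMH} obtained a rate in the bounded Lipschitz distance for logistic binary branching. General McKean--Vlasov branching diffusions were constructed by Claisse, Kang and Tan \cite{CKT}, who proved propagation of chaos without a rate. The recent estimates in \cite{CJZ} concern a different model, in which a fixed number of continuous-state branching processes interact through immigration.

The closest work to ours is that of Cao, Ren and Tan \cite{CRT}. Their Theorem~2.17 gives the weak rate $O(1/N)$ for the model of \cite{CKT}. It assumes that the diffusion is uniformly elliptic, that $\mu_0$ has an exponentially weighted $L^2$ density and a moment of order $2+\delta$, and that the initial family size $\kappa$ is square integrable. The coefficients and $G$ are required to have Lipschitz second derivatives. We improve this theorem in three ways.

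First, we remove the ellipticity, density and spatial moment conditions, and we only ask for Lipschitz \emph{first} derivatives. No H\"older exponent below one would suffice. The death rate may also grow with the total mass, as it does under logistic competition.

Second, we find the rate for all integrable offspring laws and family sizes. If the rate of having $l\ge2$ children is comparable to $q_l$, the result reads
\[
\frac1N+\sup_{t,\,G}\big|\E[G(\mu^N_t)]-G(\mu_t)\big|\ \asymp\ \frac1N\Big(1+\E[\kappa(\kappa\wedge N)]+\sum_{l\ge2}q_l\,l\,(l\wedge N)\Big),
\]
where $G$ ranges over a unit ball of test functionals. The rate is thus $1/N$ exactly when the second moments are finite. In particular, a condition on the offspring variance has to be added to the statement in \cite{CRT}; see Remark~\ref{rem:variance}.

Third, for data with $2k-1$ Lipschitz derivatives we expand the error to order $N^{-(k-1)}$, again with a two-sided bound on the remainder. All our results are on a finite time horizon.

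From \cite{CRT} we take the backward equation on finite measures and the representation of the limit by a weighted diffusion. The iteration which produces the expansion follows \cite{CST}, and differentiating the SDE to estimate the value function goes back to \cite{BLPR}. Unlike these works, we never differentiate the value function of the given model. We approximate the data by cylindrical functions, in the spirit of \cite{CM}, and use the value functions of the approximate models as test functionals for the \emph{original} particle system. This avoids the uniqueness theorem for the Fokker--Planck equation, which is where \cite{CRT} needs ellipticity and a density.

Section~\ref{sec:results} contains the setting and the statements, and Section~\ref{sec:proofs} the main proofs. The auxiliary lemmas are proved in Appendices \ref{app:calc}, \ref{app:init} and \ref{app:mass}.

\section{Main results}\label{sec:results}

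We define the regularity classes in Section~\ref{ss:prelim} and the model in Section~\ref{ss:model}. The theorems are stated in Section~\ref{ss:thms}.

\subsection{Preliminaries}\label{ss:prelim}

Let $\cM$ be the set of finite nonnegative measures on $\R^d$. We write $\langle\phi,\mu\rangle=\int\phi\,\d\mu$, $|\mu|=\mu(\R^d)$ and $\cB_L=\{\mu\in\cM:|\mu|\le L\}$. For a function $F(x,\mu)$, a vector $h$ and a signed measure $\xi$, set
\[
\Delta_hF(x,\mu)=F(x+h,\mu)-F(x,\mu),\qquad \Delta_\xi F(x,\mu)=F(x,\mu+\xi)-F(x,\mu).
\]
For $\phi:\R^d\to\R$ and an integer $s\ge1$, let $\|\phi\|_s$ be the least $K$ such that $|\Delta_{h_1}\cdots\Delta_{h_i}\phi|\le K|h_1|\cdots|h_i|$ for all $0\le i\le s$. This is the norm of $C_b^{s-1,1}$, and on smooth functions it is the norm of $C^s_b$. For a linear form $\xi$ on $C_b^\infty(\R^d)$, put
\[
\|\xi\|_{-s}=\sup\big\{|\langle\phi,\xi\rangle|:\ \phi\in C_b^\infty(\R^d),\ \|\phi\|_s\le1\big\}.
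\]
If $\xi$ is a signed measure, mollification gives $|\langle\phi,\xi\rangle|\le\|\phi\|_s\|\xi\|_{-s}$ for nonsmooth $\phi$ too. We equip $\cM$ with the bounded Lipschitz distance $\mathbf d(\mu,\nu)=\|\mu-\nu\|_{-1}$.

\begin{defn}\label{def:norm}
Let $r\ge1$ be an integer and $F:\R^d\times\cM\to\R$. We denote by $\|F\|_{r,L}$ the least $K$ such that
\begin{equation}\label{eq:norm}
\big|\Delta_{h_1}\cdots\Delta_{h_i}\Delta_{\xi_1}\cdots\Delta_{\xi_j}F(x,\mu)\big|\le K\prod_{a=1}^i|h_a|\prod_{a=1}^j\|\xi_a\|_{-r_a}
\end{equation}
whenever $i,j\ge0$ and $r_a\ge1$ are integers with $i+r_1+\dots+r_j\le r$, and all the measures $\mu+\sum_{a\in J}\xi_a$, $J\subset\{1,\dots,j\}$, belong to $\cB_L$. We write $\|F\|_r$ when $L=\infty$. The definition applies to functions of $\mu$ alone, and entrywise to vectors and matrices.
\end{defn}

\begin{rem}\label{rem:suff}
This is a $C^{r-1,1}$ norm. Recall that the linear derivative $\delta F(x,\mu,y)$ is defined by $\Delta_\xi F(x,\mu)=\int_0^1\langle\delta F(x,\mu+\lambda\xi,\cdot),\xi\rangle\,\d\lambda$.

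(i) If $F$, $\nabla_xF$, $\delta F$ and $\nabla_y\delta F$ are bounded and Lipschitz for $\mu\in\cB_L$, then $\|F\|_{2,L}<\infty$. Indeed, $\delta F(x,\mu,\cdot)$ is then bounded in $\|\cdot\|_2$, and Lipschitz in $(x,\mu)$ for $\|\cdot\|_1$. This gives \eqref{eq:norm} for $\Delta_\xi$, $\Delta_h\Delta_\xi$ and $\Delta_{\xi'}\Delta_\xi$, and the other cases are clear.

(ii) Iterating the same formula shows that $\|F\|_{r,L}<\infty$ if the derivatives $\partial_x^{\alpha}\partial_{y_1}^{\alpha_1}\cdots\partial_{y_j}^{\alpha_j}\delta^jF$ with $|\alpha|+\sum_a(|\alpha_a|\vee1)\le r$ are continuous and bounded for $\mu\in\cB_L$.
\end{rem}

\subsection{The McKean--Vlasov branching diffusion}\label{ss:model}

Fix $T>0$. The model is given by Borel functions on $[0,T]\times\R^d\times\cM$: a drift $b\in\R^d$, a diffusion matrix $\sigma\in\R^{d\times d}$, a branching rate $\gamma\ge0$ and an offspring law $(p_l)_{l\ge0}$. We set
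\[
c_j=\gamma\sum_{l\ge0}p_l\,(l-1)^j,\qquad c=c_1,\qquad
A_{t,\mu}\phi=b\cdot\nabla\phi+\tfrac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2\phi)+c\,\phi,
\]
where the coefficients of $A_{t,\mu}$ are evaluated at $(t,\cdot,\mu)$. The initial families $\eta_1,\eta_2,\dots$ are i.i.d.\ finite point measures on $\R^d$. Write $\kappa=|\eta_1|$, $\mu_0=\E[\eta_1]$ and $m_0=\E[\kappa]$.

\begin{assu}\label{as:basic}
The rate $\gamma$ is bounded on $[0,T]\times\R^d\times\cB_L$ for each $L<\infty$, and
\[
\bar c:=\sup_{t,x,\mu}\ \gamma\sum_{l\ge2}(l-1)p_l<\infty .
\]
\end{assu}

\begin{assu}[order $k\ge1$]\label{as:reg}
We have $\E[\kappa^k]<\infty$ and, for each $L<\infty$,
\[
\sup_{t\le T}\Big(\|b(t,\cdot)\|_{2k,L}+\|\sigma(t,\cdot)\|_{2k,L}+\sum_{j=1}^k\|c_j(t,\cdot)\|_{2(k-j+1),L}\Big)<\infty .
\]
\end{assu}

At order $k=1$, only first moments and the $C^{1,1}$ regularity of $b,\sigma,c$ are involved. Order $k$ implies all lower orders, and it implies that $\gamma\sum_ll^kp_l$ is bounded when $\mu\in\cB_L$.

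\paragraph{The finite population.} The system starts from $\mu_0^N=\frac1N\sum_{i\le N}\eta_i$, and $\mu^N_t$ gives mass $1/N$ to each particle alive at time $t$. Each particle moves according to
\[
\d X_t=b(t,X_t,\mu^N_t)\,\d t+\sigma(t,X_t,\mu^N_t)\,\d W_t
\]
with its own Brownian motion. At rate $(\gamma p_l)(t,X_t,\mu^N_{t-})$ it is replaced by $l$ particles at the same position. The process is built from one branching time to the next by solving a Lipschitz SDE and thinning a Poisson process. It does not explode, since $e^{-\bar ct}|\mu^N_t|$, stopped when the mass exceeds any given level, is a supermartingale. In particular $\E|\mu^N_t|\le m_0e^{\bar ct}$.

\paragraph{The limit.} Let $(\mu_t)_{t\le T}$ be a continuous curve in $\cM$ such that
\begin{equation}\label{eq:FP}
\langle\phi,\mu_t\rangle=\langle\phi,\mu_0\rangle+\int_0^t\langle A_{s,\mu_s}\phi,\mu_s\rangle\,\d s,\qquad\phi\in C_b^2(\R^d).
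\end{equation}
Taking $\phi=1$ gives $|\mu_t|\le m_0e^{\bar ct}$. The mean measure of the McKean--Vlasov branching diffusion is such a curve \cite[Lemma 3.1]{CRT}.

In general, a solution is obtained as follows. Given a curve $\nu$ with mass at most $m_0e^{\bar cT}$, freeze $\nu$ in the coefficients and let $\Phi(\nu)$ be the Feynman--Kac solution of the resulting linear equation. The Lipschitz bounds give $\mathbf d(\Phi(\nu)_t,\Phi(\nu')_t)^2\le C\int_0^t\mathbf d(\nu_s,\nu'_s)^2\,\d s$, so $\Phi$ has a fixed point. Uniqueness for \eqref{eq:FP} will follow from \eqref{eq:limit} below.

\begin{rem}\label{rem:compare}
By Remark~\ref{rem:suff}(i), Assumptions 2.10, 2.11 and 2.16 of \cite{CRT} imply our assumptions at order $1$. They also imply that $G$ has linear growth and $\|G\|_{2,L}<\infty$ for all $L$. (The data there are defined on measures with a second moment. The functions $b,\sigma,c,G$ and their first derivatives extend to $\cM$ by continuity. At the new points one may take $\gamma p_2=c^+$, $\gamma p_0=c^-$ and $p_0+p_2=1$, which changes neither process.) Our setting also includes competition, where $\gamma p_0$ contains a term $\int K(x,y)\mu(\d y)$ with $0\le K\in C_b^{2k}$.
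\end{rem}

\subsection{Sharp weak propagation of chaos}\label{ss:thms}

Given $k$, set $R=e^{\bar cT}(m_0+2k+1)+2$ and
\begin{equation}\label{eq:eps}
\eps_k(N)=\frac1{N^k}\bigg(1+\E[\kappa^k(\kappa\wedge N)]+\E\int_0^T\1_{\{|\mu^N_s|\le R\}}\Big\langle\sum_{l\ge2}(\gamma p_l)(s,\cdot,\mu^N_s)\,l^k(l\wedge N),\,\mu^N_s\Big\rangle\d s\bigg).
\end{equation}
Throughout, $C$ denotes a constant that depends on the model, $k$ and $T$, but not on $N$, $t$ or $G$.

\begin{thm}[Weak error expansion]\label{thm:upper}
Let Assumptions \ref{as:basic} and \ref{as:reg} hold at order $k\ge1$. Let $G:\cM\to\R$ be Borel, with $\|G\|_{2k,R}\le1$ and $|G(\mu)|\le1+|\mu|$. For each $t\in[0,T]$ there are numbers $\Theta_j=\Theta_j(t,G)$, with $|\Theta_j|\le C$, such that
\begin{equation}\label{eq:main}
\Big|\E[G(\mu^N_t)]-G(\mu_t)-\sum_{j=1}^{k-1}\frac{\Theta_j}{N^j}\Big|\le C\,\eps_k(N)\qquad\text{for all }N\ge1 .
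\end{equation}
In particular, if $p\in[k,k+1]$, $\E[\kappa^p]<\infty$ and $\gamma\sum_ll^pp_l$ is bounded for $\mu\in\cB_R$, then the remainder is $O(N^{1-p})$.
\end{thm}

The last assertion follows from $l^k(l\wedge N)\le l^pN^{k+1-p}$. The case $k=1$, $p=2$ gives the rate $1/N$.

If $\eps_k(N)=o(N^{1-k})$, the coefficients $\Theta_j$ are determined by \eqref{eq:main}, and hence are linear in $G$. In that case, or if $k=1$, let $\cE_k(N)$ be the supremum of the left side of \eqref{eq:main} over $t\le T$ and $\|G\|_{2k}\le1$.

\begin{thm}[Exact order]\label{thm:lower}
Let Assumptions \ref{as:basic} and \ref{as:reg} hold at order $k$. If $k\ge2$, suppose also that $\eps_k(N)=o(N^{1-k})$. Then
\[
C^{-1}\eps_k(N)\le N^{-k}+\cE_k(N)\le C\,\eps_k(N)\qquad\text{for all }N\ge1 .
\]
\end{thm}

The rate is explicit when the offspring tails are comparable from one state to another.

\begin{cor}\label{cor:q}
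Let Assumptions \ref{as:basic} and \ref{as:reg} hold at order $k$, and let $\mu_0\ne0$. Suppose that $C^{-1}q_l\le\gamma p_l\le Cq_l$ on $[0,T]\times\R^d\times\cB_R$ for all $l\ge2$ and some sequence $(q_l)$. Then, as $N\to\infty$,
\[
N^{-k}+\cE_k(N)\ \asymp\ N^{-k}\Big(1+\E[\kappa^k(\kappa\wedge N)]+\sum_{l\ge2}q_l\,l^k(l\wedge N)\Big).
\]
Hence $\cE_k(N)=O(N^{-k})$ if and only if $\E[\kappa^{k+1}]+\sum_ll^{k+1}q_l<\infty$.
\end{cor}

For example, let $\kappa=1$ and $q_l=l^{-1-\alpha}$. Then $\cE_1(N)$ is of order $N^{1-\alpha}$ for $1<\alpha<2$, and of order $N^{-1}\log N$ for $\alpha=2$.

\begin{rem}\label{rem:variance}
The hypotheses of \cite[Theorem 2.17]{CRT} bound only the mean of the offspring law, whereas the final estimate in its proof involves $\sum_lp_l(l-1)^2$. A bound on this sum cannot be omitted. Take $b=0$, $\sigma=I$, $\gamma=1$, one standard Gaussian particle per family, and a fixed offspring law of mean one and infinite variance. We show in Section~\ref{ss:lower} that a single smooth function $G$ of the mass, vanishing for large mass, satisfies
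\[
\E[G(\mu^N_T)]-G(\mu_T)\ge \frac1{CN}\sum_{l\ge2}p_l\,l\,(l\wedge N)
\]
for large $N$. The right side is not $O(1/N)$, although all the stated hypotheses of that theorem hold.
\end{rem}

Finally, the regularity $C^{2k-1,1}$ cannot be lowered to $C^{2k-1,\alpha}$ with $\alpha<1$, either for $G$ or for the coefficients. This is so even for an elliptic diffusion with binary branching.

\begin{prop}\label{prop:holder}
Let $d=1$, $\sigma=\gamma=1$, $p_0=p_2=\frac12$ and $\eta_1=\delta_0$. For $\lambda\in(2k-1,2k]$, let $f(y)=|y-1|^\lambda\zeta(y)$, where $0\le\zeta\in C_c^\infty(\R)$, $\zeta(1)>0$ and $f\le1/T$. Suppose that either
\[
\text{\rm(a)}\ \ b=0,\ \ G(\mu)=f(|\mu|),\qquad\text{or}\qquad\text{\rm(b)}\ \ b=f(|\mu|),\ \ G(\mu)=\langle\sin,\mu\rangle .
\]
Then $\E[G(\mu^N_T)]-G(\mu_T)\asymp N^{-\lambda/2}$ as $N\to\infty$.
\end{prop}

Here $\eps_k(N)\asymp N^{-k}$. For $\lambda<2k$, the exponent $\lambda/2$ is smaller than $k$ and is not an integer, so \eqref{eq:main} fails. The case $\lambda=2k$ shows that the term $N^{-k}$ in \eqref{eq:eps} is attained.

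\section{Proofs}\label{sec:proofs}

Section~\ref{ss:kolm} states the estimates for the backward equation, which are proved in Section~\ref{ss:value}. The two theorems are proved in Sections \ref{ss:upper} and \ref{ss:lower}, and Proposition~\ref{prop:holder} in Section~\ref{ss:holder}.

\subsection{Cylindrical coefficients and the Kolmogorov backward equation}\label{ss:kolm}

Put $r=2k$. Let $\X$ be the Banach space of linear forms $\xi$ on $C_b^\infty(\R^d)$ with $\|\xi\|_{-(r+2)}<\infty$. The map $x\mapsto\delta_x\in\X$ is of class $C^{r+1}$, and its derivatives satisfy
\begin{equation}\label{eq:dirac}
\|\partial^\alpha\delta_x\|_{-(|\alpha|\vee1)}\le1 .
\end{equation}
We write $D$ for the Fr\'echet derivative on $\X$. Every finite measure is a Bochner integral $\nu=\int\delta_x\,\nu(\d x)$, so the linear derivative of a smooth $F$ is $\delta F(\mu,x)=DF(\mu)[\delta_x]$.

For $s\le r$ and $F$ of class $C^s$ on $\R^d\times\X$, let $[F]_{s,L}$ be the supremum of
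\[
\big|\nabla_x^iD^jF(x,\mu)[h_1,\dots,h_i,\xi_1,\dots,\xi_j]\big|
\]
over $x\in\R^d$, $\mu\in\cB_L$, $|h_a|\le1$ and $\xi_a\in\X$ with $\|\xi_a\|_{-r_a}\le1$, where $r_a\ge1$ and $i+\sum_ar_a\le s$. We write $[F]_s$ when $L=\infty$. Integrating over parallelepipeds gives $\|F\|_{s,L}\le[F]_{s,L}$.

\begin{lem}\label{lem:calc}
Let $1\le s\le r$ and $L<\infty$.
\begin{enumerate}
\item[\rm(i)] $\|FF'\|_{s,L}\le C\|F\|_{s,L}\|F'\|_{s,L}$.
\item[\rm(ii)] If $F$ vanishes for $|\mu|\ge L'$, where $L'<L$, then $\|F\|_s=\|F\|_{s,L}$.
\item[\rm(iii)] The functional $H(\mu)=\langle F(\cdot,\mu),\mu\rangle$ satisfies $\|H\|_{s,L}\le(L+s)\|F\|_{s,L}$.
\item[\rm(iv)] Let $V\in C^\infty(\X)$ with $[V]_r\le1$, and let $j<r$. As functions of $(x,\mu)$,
\[
\big\|D^jV(\mu)[\delta_x,\dots,\delta_x]\big\|_{r-j}\le C,\qquad\text{and, if $r>2$,}\qquad\big\|D^2V(\mu)[\partial_i\delta_x,\partial_{i'}\delta_x]\big\|_{r-2}\le C .
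\]
\end{enumerate}
\end{lem}

We call a function \emph{cylindrical} if it has the form $f(t,x,\langle\psi,\xi\rangle)$, with $\psi\in C_c^\infty(\R^d;\R^q)$ and $f\in C_b^\infty(\R\times\R^d\times\R^q)$ for some $q$.

\begin{lem}\label{lem:approx}
Let $F$ be Borel on $[0,T]\times\R^d\times\cM$, with $\sup_t\|F(t,\cdot)\|_r\le K$. There are cylindrical functions $F^n$ with $\sup_{n,t}[F^n(t,\cdot)]_r\le CK$ such that, for almost every $t$, $F^n(t,\cdot)\to F(t,\cdot)$ pointwise on $\R^d\times\cM$. If $F$ does not depend on $t$ or on $x$, neither does $F^n$.
\end{lem}

Both lemmas are proved in Appendix~\ref{app:calc}. The point of the next result is that the constant in (iii) does not depend on $q$, on $\psi$, or on derivatives of order higher than $r$.

\begin{prop}\label{prop:value}
Let $\hat b,\hat\sigma,\hat c$ and $F=F(\xi)$ be cylindrical, with $[\,\cdot\,]_r\le K$ uniformly in time. Let $\hat A$ be the operator with coefficients $\hat b,\hat\sigma,\hat c$, and fix $t\le T$. There is a function $U:[0,t]\times\X\to\R$ with the following properties.
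\begin{enumerate}
\item[\rm(i)] $U(s,\cdot)\in C^\infty(\X)$, and $U$, $DU$, $D^2U$ are jointly continuous.
\item[\rm(ii)] On $[0,t]\times\cM$, the derivative $\partial_sU$ exists and is continuous, and
\begin{equation}\label{eq:kolm}
\partial_sU(s,\mu)+\big\langle\hat A_{s,\mu}\,\delta U(s,\mu,\cdot),\mu\big\rangle=0,\qquad U(t,\cdot)=F .
\end{equation}
\item[\rm(iii)] For each $L<\infty$, $\sup_s[U(s,\cdot)]_{r,L}\le C(K,L,r,d,T)$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:value}}\label{ss:value}

We may assume that all the data use the same $\psi$.

\medskip
\emph{Step 1: construction.} Constants in this step may depend on the cylindrical data. For $w\in C([0,T];\R^q)$, replace $\langle\psi,\xi\rangle$ by $w_u$ in the coefficients at time $u$, and call $A^w_u$ the resulting operator. Define
\begin{equation}\label{eq:FK}
P^w_{s,u}\phi(x)=\E\big[\phi(X_u)e^{\Gamma_u}\big],\qquad \d X=\hat b\,\d u+\hat\sigma\,\d W,\quad\d\Gamma=\hat c\,\d u,\quad(X_s,\Gamma_s)=(x,0),
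\end{equation}
and set $P^w_{s,u}=\mathrm{Id}$ for $u\le s$.

We use the following classical fact \cite[Chapter 2]{Kry}. If the coefficients of an SDE have bounded derivatives of all orders in the state and in a parameter, then its solution is infinitely differentiable in every $L^p$ with respect to the initial point and the parameter. The derivatives solve the formally differentiated equations and have bounded moments.

Consequently, for $\phi\in C_b^\infty$, the function $P^w_{s,u}\phi(x)$ has bounded derivatives of all orders in $(x,w)$. By the forward and backward Kolmogorov equations, these derivatives are Lipschitz in $(s,u)$. Duhamel's formula
\[
P^w_{s,u}-P^{w'}_{s,u}=\int_s^uP^w_{s,v}(A^w_v-A^{w'}_v)P^{w'}_{v,u}\,\d v
\]
also gives $\|P^w_{s,u}\psi-P^{w'}_{s,u}\psi\|_{r+2}\le C\int_0^u|w_v-w'_v|\,\d v$.

Thus, for $\xi$ in a bounded subset of $\X$, the map $w\mapsto(\langle P^w_{s,u}\psi,\xi\rangle)_{u\le T}$ is a uniform contraction for the norm $\sup_ue^{-\lambda u}|w_u|$ with $\lambda$ large. This map is smooth in $(w,\xi)$, with derivatives continuous in $s$. By the implicit function theorem, its fixed point $w=w(s,\xi)$ is smooth in $\xi$, with derivatives jointly continuous in $(s,\xi)$. Define
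\[
\langle\phi,S_{s,u}\xi\rangle=\langle P^{w(s,\xi)}_{s,u}\phi,\xi\rangle,\qquad U(s,\xi)=F(S_{s,t}\xi).
\]
Since $U$ is a smooth function of $w_t(s,\xi)$, assertion (i) follows.

The maps $S_{s,u}$ preserve $\cM$. Uniqueness of the fixed point and the Chapman--Kolmogorov identity give $S_{u,t}S_{s,u}=S_{s,t}$. For $\mu\in\cM$, the curve $\hat\mu_u=S_{s,u}\mu$ satisfies $\hat\mu_u=\mu+\int_s^u\hat A^*_{v,\hat\mu_v}\hat\mu_v\,\d v$ in $\X$. The integrand is continuous, because $(v,\nu)\mapsto\hat A^*_{v,\nu}\nu$ is continuous from $[0,T]\times\cM$ to $\X$. Hence, as $h\downarrow0$,
\[
U(s+h,\mu)-U(s,\mu)=U(s+h,\mu)-U(s+h,\hat\mu_{s+h})=-h\,DU(s,\mu)[\hat A^*_{s,\mu}\mu]+o(h).
\]
A continuous function with a continuous right derivative is $C^1$, so (ii) holds.

\medskip
\emph{Step 2: the uniform estimate.} Constants now depend only on $K,L,r,d,T$. Fix $s$, $\mu\in\cB_L$, and $\xi_1,\dots,\xi_j\in\X$ with $\|\xi_a\|_{-r_a}\le1$, $r_a\ge1$ and $\sum_ar_a\le r$. For $\theta\in\R^j$, put
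\[
\hat\mu^\theta_u=S_{s,u}\Big(\mu+\sum_a\theta_a\xi_a\Big).
\]
For $I\subset\{1,\dots,j\}$, let $r(I)=\sum_{a\in I}r_a$, and let $\partial_I$ denote the derivative $\prod_{a\in I}\partial_{\theta_a}$ at $\theta=0$. Then $\partial_I\hat\mu_u$ is a linear form on $C_b^\infty$. We prove by induction on $|I|\ge1$ that
\begin{equation}\label{eq:claim}
\sup_{s\le u\le t}\|\partial_I\hat\mu_u\|_{-r(I)}\le C .
\end{equation}

Assume \eqref{eq:claim} for the nonempty proper subsets of $I$. Write $\beta=(\hat b,\hat\sigma,\hat c)$ and $\beta^\theta(u,x)=\beta(u,x,\hat\mu^\theta_u)$. The chain rule reads
\begin{equation}\label{eq:faa}
\partial_x^\alpha\partial_J\beta^\theta(u,x)=\sum_\pi\partial_x^\alpha D^{|\pi|}\beta(u,x,\hat\mu^0_u)\big[\partial_B\hat\mu_u:B\in\pi\big],
\end{equation}
where $\pi$ runs over the partitions of $J$. Since $\hat\mu^0_u\in\cM$, we obtain
\begin{equation}\label{eq:coef}
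|\partial_x^\alpha\partial_J\beta^\theta|\le C\qquad\text{if }J\subsetneq I\text{ and }|\alpha|+r(J)\le r .
\end{equation}
The function $e(u)=\sup_x|\partial_I\beta^\theta(u,x)|$ is bounded by Step 1, and \eqref{eq:faa} gives
\begin{equation}\label{eq:e}
e(u)\le C+C\|\partial_I\hat\mu_u\|_{-r(I)} .
\end{equation}

Let $Z=(X,\Gamma)$ solve the SDE in \eqref{eq:FK} with coefficients $\beta^\theta$, and let $P^\theta$ be the corresponding operator. Consider a derivative $\partial_x^\alpha\partial_JZ$ of positive order, with $J\subset I$ and $|\alpha|+r(J)\le r$. It solves a linear SDE whose homogeneous part has the bounded coefficient $\nabla_x\beta^0$. Each source term is a derivative $(\partial_x^{\alpha'}\partial_{J'}\beta^\theta)(u,X_u)$, with $J'\subset J$, multiplied by $|\alpha'|$ derivatives of $X$ of lower order. These $|\alpha'|$ factors share the derivatives $\partial_x^\alpha\partial_{J\setminus J'}$, and each receives at least one. Therefore
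\[
|\alpha'|+r(J')\le|\alpha|+|J\setminus J'|+r(J')\le|\alpha|+r(J)\le r,
\]
and \eqref{eq:coef} applies unless $J'=I$.

We argue by induction on $|\alpha|+|J|$, using the Burkholder--Davis--Gundy and Gronwall inequalities. For $J\subsetneq I$, every moment of $\partial_x^\alpha\partial_JZ_u$ is bounded, uniformly in $x$ and $u$. For $\alpha=0$ and $J=I$, the only source term not covered by \eqref{eq:coef} is $(\partial_I\beta^\theta)(u,X_u)$ itself, so
\[
\E|\partial_IZ_u|^2\le C+C\int_s^ue(v)^2\,\d v .
\]

Now let $\phi\in C_b^\infty$ with $\|\phi\|_{r(I)}\le1$. Differentiate \eqref{eq:FK}, and use $|\Gamma|\le KT$, $|I|\le r(I)$ and $r_a+|I\setminus\{a\}|\le r(I)$. This yields
\[
\|\partial_{I\setminus\{a\}}P^\theta_{s,u}\phi\|_{r_a}\le C\quad(a\in I),\qquad
\|\partial_IP^\theta_{s,u}\phi\|_\infty\le C+C\Big(\int_s^ue(v)^2\,\d v\Big)^{1/2}.
\]
The initial condition is affine in $\theta$, so
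\[
\langle\phi,\partial_I\hat\mu_u\rangle=\langle\partial_IP^\theta_{s,u}\phi,\mu\rangle+\sum_{a\in I}\langle\partial_{I\setminus\{a\}}P^\theta_{s,u}\phi,\xi_a\rangle .
\]
It follows that $\|\partial_I\hat\mu_u\|_{-r(I)}^2\le C+C\int_s^ue(v)^2\,\d v$. With \eqref{eq:e} and Gronwall's inequality, this proves \eqref{eq:claim}.

Finally, \eqref{eq:faa} with $F$ in place of $\beta$ gives $|D^jU(s,\mu)[\xi_1,\dots,\xi_j]|\le C$, which is (iii). \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{ss:upper}

We need two more lemmas, proved in Appendices \ref{app:init} and \ref{app:mass}. For $0\le i\le N$, set
\[
\nu_i=\Big(1-\frac iN\Big)\mu_0+\frac1N\sum_{i'\le i}\eta_{i'}\in\cM ,
\]
so that $\nu_0=\mu_0$ and $\nu_N=\mu^N_0$.

\begin{lem}\label{lem:init}
Let $\E[\kappa^k]<\infty$, and let $F\in C^\infty(\X)$ with $[F]_{2k}\le1$. There is a polynomial $P$ in two variables, independent of $N$, with degree and coefficients bounded by $C$ and with $P(\cdot,0)\equiv F(\mu_0)$, such that
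\[
\big|\E[F(\nu_i)]-P(i/N,1/N)\big|\le CN^{-k}\big(1+\E[\kappa^k(\kappa\wedge N)]\big),\qquad0\le i\le N .
\]
\end{lem}

\begin{lem}\label{lem:mass}
Under Assumptions \ref{as:basic} and \ref{as:reg} at order $k$,
\[
\sup_{t\le T}\E\big[(1+|\mu^N_t|)\1_{\{|\mu^N_t|>R-2\}}\big]\le C\eps_k(N).
\]
\end{lem}

We prove the theorem by induction on $k$. For $k=1$, the sums over $1\le j\le k-1$ below are empty and no induction hypothesis is used.

\medskip
\emph{Step 1: the test functionals.} Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,R-2]$ and to $0$ on $[R-1,\infty)$. By Lemma~\ref{lem:calc}(i) and (ii), Lemma~\ref{lem:approx} applies to $\chi(|\mu|)G$ and to $\chi(|\mu|-2)\,(b,\sigma,c)$. Let $F^n$ and $(b^n,\sigma^n,c^n)$ be the approximations, $A^n$ the corresponding operator, and $U^n$ the function given by Proposition~\ref{prop:value}. Put
\[
V^n(s,\xi)=\chi(\langle1,\xi\rangle)\,U^n(s,\xi).
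\]
Then $[U^n(s,\cdot)]_{2k,R}+[V^n(s,\cdot)]_{2k}\le C$, uniformly in $n$ and $s$.

By \eqref{eq:dirac}, $\|\delta U^n(s,\mu,\cdot)\|_2\le C$ for $\mu\in\cB_R$. Hence
\[
\omega_n(s,\mu):=\big\langle(A_{s,\mu}-A^n_{s,\mu})\,\delta U^n(s,\mu,\cdot),\mu\big\rangle
\]
is uniformly bounded on $[0,t]\times\cB_R$. For almost every $s$ and all $\mu\in\cB_R$, it tends to $0$ as $n\to\infty$.

\medskip
\emph{Step 2: the limit flow.} By \eqref{eq:FP}, $s\mapsto\mu_s$ is a Lipschitz curve in $\X$ with derivative $A^*_{s,\mu_s}\mu_s$ almost everywhere. It stays in $\cB_{R-2}$. The chain rule and \eqref{eq:kolm} give $F^n(\mu_t)-U^n(0,\mu_0)=\int_0^t\omega_n(s,\mu_s)\,\d s$. By dominated convergence,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}V^n(0,\mu_0)=G(\mu_t).
\end{equation}
The left side does not depend on the choice of the solution of \eqref{eq:FP}. Taking $G$ linear shows that this solution is unique.

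\medskip
\emph{Step 3: the particle system.} Write $V=V^n$. Between branching times, apply It\^o's formula to the $C^{1,2}$ function $(s,(x_i))\mapsto V(s,\frac1N\sum_i\delta_{x_i})$, and then compensate the jumps, as in \cite[Theorem 2.14]{CRT}. This gives
\begin{equation}\label{eq:dynkin}
\E[V(t,\mu^N_t)]=\E[V(0,\mu^N_0)]+\E\int_0^t(\partial_sV+\mathcal G^N_sV)(s,\mu^N_s)\,\d s,
\end{equation}
where
\begin{align*}
\mathcal G^N_sV&=\big\langle(A_{s,\mu}-c)\,\delta V,\mu\big\rangle+\frac1N\mathcal D_sV+N\int\sum_l\gamma p_l\Big(V\big(s,\mu+\tfrac{l-1}N\delta_x\big)-V(s,\mu)\Big)\mu(\d x),\\
\mathcal D_sV&=\frac12\sum_{i,i'}\int(\sigma\sigma^{\mathsf T})_{ii'}\,D^2V(s,\mu)[\partial_i\delta_x,\partial_{i'}\delta_x]\,\mu(\d x).
\end{align*}
A jump lowers the mass by at most $1/N$, so all integrands vanish when $|\mu|>R$. On $\cB_R$ they are bounded, and so is the total jump rate. The local martingales in It\^o's formula are therefore martingales.

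Let $h=(l-1)/N$, and let $x$ be the position of a particle. The segment from $\mu$ to $\mu+h\delta_x$ lies in $\cM$. Since $k+1\le2k$, Taylor's formula at orders $k$ and $k+1$ gives
\[
\Big|V(s,\mu+h\delta_x)-\sum_{j=0}^k\frac{h^j}{j!}D^jV(s,\mu)[\delta_x,\dots,\delta_x]\Big|\le C|h|^k(|h|\wedge1).
\]
Moreover $N\gamma\sum_lp_lh^j=N^{1-j}c_j$. For $1\le j\le k-1$, define
\[
\cA_{j,s}V(\mu)=\frac1{(j+1)!}\int c_{j+1}\,D^{j+1}V(s,\mu)[\delta_x,\dots,\delta_x]\,\mu(\d x)+\1_{\{j=1\}}\mathcal D_sV(s,\mu).
\]
Then
\[
\Big|\mathcal G^N_sV-\langle A_{s,\mu}\delta V,\mu\rangle-\sum_{j=1}^{k-1}\frac{\cA_{j,s}V}{N^j}\Big|\le\frac C{N^k}\1_{\{|\mu|\le R\}}\Big(1+\Big\langle\sum_{l\ge2}\gamma p_l\,l^k(l\wedge N),\mu\Big\rangle\Big).
\]
When $k=1$, the bounded term $\mathcal D_sV$ has been absorbed in the right side. By \eqref{eq:kolm} we also have
\[
\partial_sV+\langle A_{s,\mu}\delta V,\mu\rangle=\chi(|\mu|)\,\omega_n(s,\mu)+\chi'(|\mu|)\,U^n(s,\mu)\langle c,\mu\rangle .
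\]
The last term is at most $C\1_{\{|\mu|>R-2\}}$ in absolute value. Inserting these estimates into \eqref{eq:dynkin} and using Lemma~\ref{lem:mass}, we get
\begin{equation}\label{eq:step}
\Big|\E[V^n(t,\mu^N_t)]-\E[V^n(0,\mu^N_0)]-\sum_{j=1}^{k-1}\frac1{N^j}\int_0^t\E[\cA_{j,s}V^n(\mu^N_s)]\,\d s\Big|\le C\eps_k(N)+o_n(1).
\end{equation}
Here $o_n(1)\to0$ as $n\to\infty$, for each fixed $N$.

\medskip
\emph{Step 4: the induction.} For $j\ge1$ we have $2k-(j+1)\ge2(k-j)$. Lemma~\ref{lem:calc} and Assumption~\ref{as:reg} therefore give
\[
\|\cA_{j,s}V^n\|_{2(k-j)}\le C,\qquad\text{uniformly in $n$ and $s$.}
\]
Also $\eps_{k-j}(N)\le CN^{-(k-j)}$, because the moments of order $k$ are bounded. By the theorem at order $k-j$, the quantity $\E[\cA_{j,s}V^n(\mu^N_s)]$ equals a polynomial in $1/N$ of degree less than $k-j$, up to an error of at most $CN^{-(k-j)}$. The coefficients of this polynomial are bounded by $C$. They are Borel in $s$, since they are obtained successively as limits when $N\to\infty$.

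We expand $\E[V^n(0,\mu^N_0)]$ by Lemma~\ref{lem:init} with $i=N$, and absorb the powers $N^{-j}$ with $j\ge k$ in $\eps_k(N)$. Then \eqref{eq:step} yields numbers $\Theta^n_j$, independent of $N$ and bounded by $C$, such that
\[
\Big|\E[V^n(t,\mu^N_t)]-V^n(0,\mu_0)-\sum_{j=1}^{k-1}\frac{\Theta^n_j}{N^j}\Big|\le C\eps_k(N)+o_n(1).
\]
Choose a subsequence along which each $\Theta^n_j$ converges, say to $\Theta_j$. Then fix $N$ and let $n\to\infty$. The functions $V^n(t,\cdot)$ converge boundedly to $\chi(|\cdot|)^2G$, and \eqref{eq:limit} handles $V^n(0,\mu_0)$. By Lemma~\ref{lem:mass}, replacing $\chi^2G$ by $G$ costs at most $C\eps_k(N)$. This proves \eqref{eq:main}. \qed

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:q}}\label{ss:lower}

Only the lower bound in Theorem~\ref{thm:lower} remains to be proved. Choose a smooth $\varpi:\R\to[0,1]$, supported in $(-1,R+2)$ and equal to $1$ on $[0,R+1]$. Set
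\[
g(y)=\frac1{k!}\int_y^\infty(u-y)^k\varpi(u)\,\d u .
\]
Then $g$ vanishes on $[R+2,\infty)$ and $g^{(k+1)}=(-1)^{k+1}\varpi$. Its signed Taylor remainder is
\[
\varrho(y,h):=(-1)^{k+1}\Big(g(y+h)-\sum_{j=0}^k\frac{h^j}{j!}g^{(j)}(y)\Big)=\frac1{k!}\int_0^h(h-u)^k\varpi(y+u)\,\d u .
\]
We have $|\varrho(y,h)|\le C|h|^k(|h|\wedge1)$ for all $y,h$, and
\begin{equation}\label{eq:rho}
\varrho(y,h)\ge C^{-1}h^k(h\wedge1)\1_{\{y\le R\}}\qquad\text{for }y,h\ge0 .
\end{equation}

\emph{Step 1: the offspring term.} Put $H_{j,s}(\mu)=g^{(j)}(|\mu|)\langle c_j(s,\cdot,\mu),\mu\rangle/j!$. Formula \eqref{eq:dynkin} for the functional $g(|\mu|)$ reads
\begin{equation}\label{eq:sigma}
\E[g(|\mu^N_T|)]-\E[g(|\mu^N_0|)]-\sum_{j=1}^kN^{1-j}\int_0^T\E[H_{j,s}(\mu^N_s)]\,\d s=(-1)^{k+1}\Sigma_N,
\end{equation}
where
\[
\Sigma_N=N\,\E\int_0^T\Big\langle\sum_l\gamma p_l\,\varrho\big(|\mu^N_s|,\tfrac{l-1}N\big),\mu^N_s\Big\rangle\d s .
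\]
By Lemma~\ref{lem:calc}, $\|H_{j,s}\|_{2(k-j+1)}\le C$. Apply the definition of $\cE_k$ to $g(|\cdot|)$ and to $H_{1,s}$, and Theorem~\ref{thm:upper} at order $k-j+1$ to $H_{j,s}$ for $j\ge2$. This gives
\[
\Sigma_N=Q(1/N)+O\big(\cE_k(N)+N^{-k}\big)
\]
for a polynomial $Q$ of degree less than $k$. We have $Q(0)=0$, because $\frac{\d}{\d s}g(|\mu_s|)=H_{1,s}(\mu_s)$. If $k=1$, this already shows that $Q\equiv0$.

If $k\ge2$, we bound $\Sigma_N$ directly. Deaths contribute $O(N^{-k})$. Births at mass at most $R$ contribute $O(\eps_k)$. The other births contribute at most $CN^{1-k}\sup_s\Prob(|\mu^N_s|>R)$, which is $O(\eps_k)$ by Lemma~\ref{lem:mass}. Since $\cE_k\le C\eps_k=o(N^{1-k})$, we get $Q(1/N)=o(N^{1-k})$, and again $Q\equiv0$.

In both cases $\Sigma_N\le C(\cE_k+N^{-k})$. By \eqref{eq:rho}, and because deaths contribute $O(N^{-k})$, the last term of \eqref{eq:eps} is at most $C(\cE_k+N^{-k})$.

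\medskip
\emph{Step 2: the initial term.} Let $h=(\kappa'-m_0)/N$, where $\kappa'$ is a copy of $\kappa$ independent of the $\eta_i$. Put $\Sigma_N^0=\sum_{i<N}\E[\varrho(|\nu_i|,h)]$. Telescoping along $(\nu_i)$ gives
\[
\E[g(|\mu^N_0|)]-g(m_0)-\sum_{j=2}^kN^{1-j}\,\frac{\E[(\kappa-m_0)^j]}{j!}\cdot\frac1N\sum_{i<N}\E[g^{(j)}(|\nu_i|)]=(-1)^{k+1}\Sigma^0_N .
\]
By Lemma~\ref{lem:init} at order $k-j+1$, the average over $i$ is a polynomial in $1/N$ up to $O(N^{-(k-j+1)})$. Hence $\Sigma^0_N=Q^0(1/N)+O(\cE_k+N^{-k})$, with $\deg Q^0<k$ and $Q^0(0)=0$. Since $|\Sigma^0_N|\le C\eps_k$, we conclude as in Step 1 that $Q^0\equiv0$.

Negative values of $h$ contribute $O(N^{-k})$ to $\Sigma_N^0$. Markov's inequality gives $\Prob(|\nu_i|\le R)\ge1-m_0/R>0$. So \eqref{eq:rho} implies
\[
N^{-k}\,\E[\kappa^k(\kappa\wedge N)]\le C\big(\cE_k(N)+N^{-k}\big).
\]
This completes the proof of Theorem~\ref{thm:lower}. \qed

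\begin{proof}[Proof of Corollary~\ref{cor:q}]
Assumption~\ref{as:reg} gives $\sum_ll^kq_l<\infty$. By dominated convergence, $\eps_k(N)=o(N^{1-k})$ and $\eps_1(N)\to0$. Theorem~\ref{thm:upper} at order $1$, applied to $|\mu|\chi(|\mu|)$, then gives
\[
\liminf_{N\to\infty}\E\int_0^T|\mu^N_s|\1_{\{|\mu^N_s|\le R\}}\,\d s\ge\int_0^T|\mu_s|\,\d s>0 .
\]
The same expectation is at most $RT$. The last term of \eqref{eq:eps} is therefore of order $N^{-k}\sum_{l\ge2}q_ll^k(l\wedge N)$, and Theorem~\ref{thm:lower} applies. The final assertion follows by monotone convergence.
\end{proof}

In the example of Remark~\ref{rem:variance}, take $k=1$ and $G=g(|\cdot|)$. There $c=0$ and $|\mu^N_0|=|\mu_T|=1$, so \eqref{eq:sigma} becomes $\E[G(\mu^N_T)]-G(\mu_T)=\Sigma_N$. For $k=1$ the remainder $\varrho$ is nonnegative. The stated bound follows from \eqref{eq:rho} and the last display.

\subsection{Proof of Proposition~\ref{prop:holder}}\label{ss:holder}

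The mass $M_s=|\mu^N_s|$ is a martingale. It is the average of $N$ independent critical binary branching processes, each with mean $1$, variance $s$ and all moments finite. Thus $\E|M_s-1|^\lambda\le CN^{-\lambda/2}$ for $s\le T$. The central limit theorem and Fatou's lemma give matching lower bounds, so that
\[
\E[f(M_T)]\asymp N^{-\lambda/2},\qquad\int_0^T\E[M_sf(M_s)]\,\d s\asymp N^{-\lambda/2}.
\]
In both cases $|\mu_s|\equiv1$ and $G(\mu_T)=0$. This proves (a).

In case (b), put $J=\int_0^Tf(M_s)\,\d s\in[0,1]$. Given the genealogy, each particle alive at time $T$ is Gaussian with mean $J$ and variance $T$. Hence
\[
\E[G(\mu^N_T)]=e^{-T/2}\,\E[M_T\sin J]\asymp\E[M_TJ]=\int_0^T\E[M_sf(M_s)]\,\d s ,
\]
which proves (b). \qed

\appendix

\section{Proofs of Lemmas \ref{lem:calc} and \ref{lem:approx}}\label{app:calc}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
Assertion (i) is the Leibniz rule for finite differences.

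For (ii), split each increment $\xi_a$ into $M$ equal parts. The left side of \eqref{eq:norm} becomes a sum of $M^j$ differences with increments $\xi_a/M$. For large $M$, each of them either involves only measures in $\cB_L$ or vanishes.

For (iii), write $\Delta_I=\prod_{a\in I}\Delta_{\xi_a}$. Expanding the alternating sum gives
\[
\Delta_IH(\mu)=\langle\Delta_IF(\cdot,\mu),\mu\rangle+\sum_{a\in I}\big\langle\Delta_{I\setminus\{a\}}F(\cdot,\mu+\xi_a),\xi_a\big\rangle .
\]
The function paired with $\xi_a$ has $\|\cdot\|_{r_a}$ norm at most $\|F\|_{s,L}\prod_{a'\ne a}\|\xi_{a'}\|_{-r_{a'}}$, and the bound follows.

For (iv), differentiate $i$ times in $x$, and once in each of the directions $\xi_a$. The result is a sum of derivatives of $V$ evaluated at the $\xi_a$ and at derivatives of $\delta_x$. By \eqref{eq:dirac}, the sum of the orders of these directions is at most $j+i+\sum_ar_a$ for the first function, and at most $2+i+\sum_ar_a$ for the second.
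\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $\rho\in C_c^\infty(\R^d)$ be a probability density, and put $\rho_n=n^d\rho(n\,\cdot)$. Let $\zeta\in C_c^\infty(\R^d;[0,1])$ equal $1$ near $0$, and put $\zeta_n=\zeta(\cdot/n)$. For $z\in n^{-r}\mathbb Z^d$, set
\[
Q_z=z+[0,n^{-r})^d,\qquad\psi_z=\zeta_n\cdot(\rho_n*\1_{Q_z}),\qquad\Pi\xi=\sum_z\langle\psi_z,\xi\rangle\,\delta_z .
\]
Only a finite number $q$ of the $\psi_z$ are nonzero, and we keep only those indices.

We have $\langle\phi,\Pi\xi\rangle=\langle\zeta_n\cdot(\rho_n*\bar\phi),\xi\rangle$, where $\bar\phi$ equals $\phi(z)$ on $Q_z$. Since $\|\bar\phi-\phi\|_\infty\le Cn^{-r}\|\phi\|_1$, we get $\|\rho_n*(\bar\phi-\phi)\|_r\le C\|\phi\|_1$. Consequently, with $C$ independent of $n$,
\begin{equation}\label{eq:Pi}
\|\Pi\xi\|_{-s}\le C\|\xi\|_{-s},\qquad1\le s\le r .
\end{equation}
For $\mu\in\cM$, we have $\Pi\mu\in\cM$ and $\mathbf d(\Pi\mu,\mu)\le C|\mu|/n+\langle1-\zeta_n,\mu\rangle\to0$.

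Extend $F$ by zero for $t\notin[0,T]$. Let $\tau\in\R$, $y\in\R^d$ and $v\in[1,2]^q$ be independent random variables with smooth compactly supported densities. Define
\[
f^n(t,x,w)=\E\Big[F\Big(t+\frac\tau n,\ x+\frac yn,\ \sum_z\Big(w_z+\frac{v_z}{nq}\Big)^+\delta_z\Big)\Big],\qquad F^n(t,x,\xi)=f^n(t,x,\langle\psi,\xi\rangle).
\]
If $F$ does not depend on $t$, we omit the shift in time. As a mollification of a bounded function, $f^n$ belongs to $C_b^\infty$.

For $w$ in a neighbourhood of $[0,\infty)^q$, the positive parts have no effect. Hence, at points of $\cM$, small differences of $F^n$ satisfy \eqref{eq:norm} with $\Pi\xi_a$ in place of $\xi_a$ on the right side. Letting the increments tend to zero and using \eqref{eq:Pi}, we obtain $[F^n(t,\cdot)]_r\le CK$.

Finally,
\[
\big|F^n(t,x,\mu)-\E[F(t+\tau/n,x,\mu)]\big|\le CK\big(n^{-1}+\mathbf d(\Pi\mu,\mu)\big).
\]
By Lebesgue's differentiation theorem, for almost every $t$ the expectation converges to $F(t,x,\mu)$ on a countable dense set of points $(x,\mu)$. The uniform Lipschitz bound extends this convergence to all $(x,\mu)$.
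\end{proof}

\section{Proof of Lemma~\ref{lem:init}}\label{app:init}

We use Lindeberg's replacement method and induction on $k$, keeping the space $\X$ fixed. For $2\le j\le k$, put
\[
\mathcal T_jF(\xi)=\frac1{j!}\,\E\big[D^jF(\xi)[\eta_1-\mu_0,\dots,\eta_1-\mu_0]\big].
\]
We have $\|\eta_1-\mu_0\|_{-1}\le\kappa+m_0$ and $\E[\kappa^j]<\infty$. So $\mathcal T_jF$ is obtained from $D^jF$ by applying a bounded linear form. It is therefore smooth, and $[\mathcal T_jF]_{2k-j}\le C$.

The increment $\nu_{i+1}-\nu_i=(\eta_{i+1}-\mu_0)/N$ is centred and independent of $\nu_i$, and the segment from $\nu_i$ to $\nu_{i+1}$ lies in $\cM$. In the Taylor expansion to order $k$, the linear term has mean zero. The remainder is at most $Ch^k(h\wedge1)$, where $h=(|\eta_{i+1}|+m_0)/N$. Summing over the increments,
\[
\Big|\E[F(\nu_i)]-F(\mu_0)-\sum_{j=2}^kN^{1-j}\,\frac1N\sum_{i'<i}\E[\mathcal T_jF(\nu_{i'})]\Big|\le CN^{-k}\big(1+\E[\kappa^k(\kappa\wedge N)]\big).
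\]
This proves the lemma for $k=1$.

For $k\ge2$ and $j\ge2$, we have $2k-j\ge2(k-j+1)$ and $\E[\kappa^{k-j+2}]<\infty$. By the lemma at order $k-j+1$, $\E[\mathcal T_jF(\nu_{i'})]$ is a polynomial in $(i'/N,1/N)$ up to $O(N^{-(k-j+1)})$. By the formula for sums of powers, $\frac1N\sum_{i'<i}(i'/N)^a$ is a polynomial in $(i/N,1/N)$ for each integer $a\ge0$. This produces $P$. Every term other than $F(\mu_0)$ carries a factor $N^{1-j}$ with $j\ge2$, so $P(\cdot,0)\equiv F(\mu_0)$. \qed

\section{Proof of Lemma~\ref{lem:mass}}\label{app:mass}

Let $\phi(y)=\int_0^{y^+}(u\wedge1)\,\d u$, which is convex and nondecreasing. Put $\vartheta(y,h)=\phi(y+h)-\phi(y)-\phi'(y)h$. Then
\begin{equation}\label{eq:theta}
0\le\vartheta(y,h)\le h^2\wedge|h|,\qquad\vartheta(y,h)\le h^2\1_{\{y>-1\}}+h\1_{\{h>1\}},
\end{equation}
and $\vartheta(y,h)=0$ if $y\ge1$ and $h\ge0$. Set
\[
Y_t=e^{-\bar ct}|\mu^N_t|,\qquad u_a=\sup_{t\le T}\E[\phi(Y_t-a)].
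\]
Note that $u_{m_0}\le m_0$. Fix $a\in[m_0,m_0+2k]$.

Deaths can only decrease $\phi(Y_t-a)$. A birth of $l\ge2$ children increases $Y_s$ by $h_{l,s}=e^{-\bar cs}(l-1)/N$. By Assumption~\ref{as:basic}, the compensator of the linear terms $\phi'(Y_s-a)h_{l,s}$ is dominated by the drift $\bar c\,Y_s\phi'(Y_s-a)$ that the discount factor subtracts. At time zero, we telescope along the martingale $(|\nu_i|)$, which starts from $m_0\le a$. After localization and Fatou's lemma, we obtain
\begin{equation}\label{eq:ua}
u_a\le\sum_{i<N}\E\Big[\vartheta\Big(|\nu_i|-a,\frac{|\eta_{i+1}|-m_0}N\Big)\Big]+N\,\E\int_0^T\Big\langle\sum_{l\ge2}\gamma p_l\,\vartheta(Y_s-a,h_{l,s}),\mu^N_s\Big\rangle\d s .
\end{equation}
The integrand vanishes unless $Y_s\le a+1$, and in that case $|\mu^N_s|\le R-2$.

If $k=1$, the first bound in \eqref{eq:theta} gives $u_a\le C\eps_1(N)$.

If $k\ge2$, we use the second bound. Since $l\1_{\{l>N\}}\le N^{-k}l^k(l\wedge N)$, the terms $h\1_{\{h>1\}}$ contribute at most $C\eps_k(N)$ to \eqref{eq:ua}. The second moments of $\kappa$, and of the offspring numbers on $\cB_R$, are bounded. So the quadratic terms contribute at most
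\[
\frac CN\Big(\max_i\Prob(|\nu_i|>a-1)+\sup_s\Prob(Y_s>a-1)\Big).
\]
Now $\1_{\{y>a-1\}}\le2\phi(y-a+2)$, and Jensen's inequality gives $\E[\phi(|\nu_i|-a+2)]\le\E[\phi(Y_0-a+2)]$. Thus
\[
u_a\le C\eps_k(N)+CN^{-1}u_{a-2}.
\]
Iterating $k$ times gives $u_{m_0+2k}\le C\eps_k(N)+CN^{-k}\le C\eps_k(N)$.

Finally, if $|\mu^N_t|>R-2$, then $Y_t>m_0+2k+1$, and so $1+|\mu^N_t|\le C\phi(Y_t-m_0-2k)$. The lemma follows in both cases. \qed

\begin{thebibliography}{99}

\bibitem{BLPR} R. Buckdahn, J. Li, S. Peng and C. Rainer. Mean-field stochastic differential equations and associated PDEs. \emph{Ann. Probab.} 45 (2017), 824--878.

\bibitem{CRT} W. Cao, Z. Ren and X. Tan. Quantitative weak propagation of chaos for McKean--Vlasov branching diffusion processes. arXiv:2601.08330, 2026.

\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. \emph{Ann. Appl. Probab.} 32 (2022), 1929--1969.

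\bibitem{CF} P.-E. Chaudru de Raynal and N. Frikha. From the backward Kolmogorov PDE on the Wasserstein space to propagation of chaos for McKean--Vlasov SDEs. \emph{J. Math. Pures Appl.} 156 (2021), 1--124.

\bibitem{CJZ} S. Chen, L. Ji and X. Zhou. Mean-field branching SDEs: propagation of chaos, scaling limits and phase transitions. arXiv:2608.29797, 2026.

\bibitem{CKT} J. Claisse, J. Kang and X. Tan. On McKean--Vlasov branching diffusion processes. \emph{J. Appl. Probab.} (2026), First View, 1--25.

\bibitem{CM} A. Cosso and M. Martini. On smooth approximations in the Wasserstein space. arXiv:2303.15160, 2023.

\bibitem{DLR} F. Delarue, D. Lacker and K. Ramanan. From the master equation to mean field game limit theory: a central limit theorem. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{FM} J. Fontbona and S. M\'el\'eard. Non local Lotka--Volterra system with cross-diffusion in an heterogeneous medium. \emph{J. Math. Biol.} 70 (2015), 829--854.

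\bibitem{FMH} J. Fontbona and F. Mu\~noz-Hern\'andez. Quantitative mean-field limit for interacting branching diffusions. \emph{Electron. J. Probab.} 27 (2022).

\bibitem{Kol} V. N. Kolokoltsov. \emph{Nonlinear Markov Processes and Kinetic Equations}. Cambridge University Press, 2010.

\bibitem{Kry} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{MMW} S. Mischler, C. Mouhot and B. Wennberg. A new approach to quantitative propagation of chaos for drift, diffusion and jump processes. \emph{Probab. Theory Related Fields} 161 (2015), 1--59.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX--1989}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
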